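# Spectral Darboux Coordinates on All Coadjoint Orbits of $\mathfrak{so}(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral Darboux coordinates separating the equations of the $n$-dimensional rigid body are constructed on every coadjoint orbit of $\mathfrak{so}(n,\mathbb C)$, including the nilpotent ones. They come from a dynamical section of the dual eigenvector line bundle, built out of reflections in eigenvectors of the Lax matrix. On a semisimple orbit the angular momentum is an explicit rational function of these coordinates. When the eigenvalues are distinct, this parametrization has degree $2^{\lfloor (n-2)^2/4\rfloor}$. No rational parametrization by separated variables, on any curves, has smaller degree.

## 1 Introduction

The free motion of a rigid body in $n$ dimensions, with diagonal mass matrix $J$, is governed by the Euler equations

$$\frac{dX}{dt}=[X,\Omega],\qquad X=J\Omega+\Omega J, \tag{1.1}$$

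on $\mathfrak{so}(n)\sim\mathfrak{so}(n)^*$. Manakov **[Ma]** observed that these are isospectral for

$$\mathcal L(\lambda)=\lambda Y+X,\qquad Y=J^2. \tag{1.2}$$

The coefficients of

$$f_X(\lambda,z)=\det(z-\mathcal L(\lambda)) \tag{1.3}$$

are Poisson commuting integrals. Since $\mathcal L(-\lambda)^T=-\mathcal L(\lambda)$, the spectral curve $f_X=0$ carries the involution $\sigma(\lambda,z)=(-\lambda,-z)$, and the flows are linear on the associated Prym variety **[AvM], [H1], [H2]**. To separate variables on an orbit of dimension $2p$, one looks for $p$ points $(\lambda_\mu,z_\mu)$ of this curve such that the pairs $(\lambda_\mu,\zeta_\mu)$, with $\zeta_\mu=z_\mu/\lambda_\mu$, are Darboux coordinates.

For $\mathfrak{sl}(r)$, Adams, Harnad and Hurtubise **[AHH1]** obtained such *spectral Darboux coordinates* from the zeros of a fixed section of the dual eigenvector line bundle. In **[AHH2]** they carried the method over to $\mathfrak{so}(3)$ and to the rank two orbits of $\mathfrak{so}(n)$ studied by Moser **[Mo]**. There they also found that one may use *dynamical* sections, which vary with the point of the orbit. On a generic orbit of $\mathfrak{so}(n)$ a fixed section has too many zeros, because the curve has genus $(n-1)(n-2)/2$ while $p=\lfloor (n-1)^2/4\rfloor$.

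Later work has produced several separations for $n=4$ and for the related Clebsch system and its extensions (see **[MS], [FMS], [Sk]**). For Hitchin systems, the geometry of families of Prym varieties was studied in **[HM]**, and $p$-tuples of points on the spectral curve are used as phase variables in **[BS], [Sh]**. There are also birational Darboux coordinates on orbits which are not adapted to any spectral curve (see e.g. **[Ba]**). We know of no earlier construction of separated Darboux coordinates for (1.1) on the generic orbit when $n\ge5$.

Here we give such a construction for every $n$ and every orbit. It rests on the formula

$$X=X_0+[Y,\Psi M^{-1}\Psi^T],\qquad M_{\mu\nu}=\frac{\psi_\mu^T\psi_\nu}{\lambda_\mu+\lambda_\nu}, \tag{1.4}$$

in which $X_0$ is a reference matrix depending only on the integrals, and the columns $\psi_\mu$ of $\Psi$ are eigenvectors of $\lambda_\mu Y+X_0$. The idea of separating variables by composing $p$ Bäcklund transformations is due to Kuznetsov and Sklyanin **[KS]**, and the factors we compose are dressing matrices of the type used in **[ZS], [TU]**. What has to be supplied is a Lagrangian family of reference matrices on each orbit, and a count of the branches of the resulting coordinates.

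In section 2 we derive (1.4) and describe the corresponding dynamical section. In section 3 we show that it gives algebraic spectral Darboux coordinates on every orbit (Theorem 3.3). In section 4 we compute $X_0$ on semisimple orbits, so that $X$ becomes a rational function of the coordinates (Theorem 4.2), and give some examples. In section 5 we prove that for distinct eigenvalues the coordinates have exactly $2^{\lfloor (n-2)^2/4\rfloor}$ branches, and that this is optimal among separations from which $X$ is recovered rationally (Theorems 5.1 and 5.3). We work over $\mathbb C$. On a real orbit the coordinates are in general complex valued.

## 2 Reflections in Eigenvectors

Let $n\geq3$, let $Y=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$ have distinct entries, and put $a(\zeta)=\prod_i(\zeta-\alpha_i)$. On orbits of $SO(n)$, $O(n)$ or $GL(n)$ we use the symplectic form

$$\omega([\xi,X],[\eta,X])=\tfrac12\operatorname{tr}(X[\xi,\eta]). \tag{2.1}$$

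If locally $X=\gamma X_*\gamma^{-1}$ with $X_*$ constant, then

$$\omega=d\theta,\qquad \theta=-\tfrac12\operatorname{tr}(X\,d\gamma\,\gamma^{-1}). \tag{2.2}$$

The curve $f_X=0$ meets the line at infinity transversally in $n$ points $\infty_i$. At $\infty_i$ we have $\zeta=z/\lambda=\alpha_i$, and the eigenvector is the basis vector $e_i$. Let $\mathcal S$ be the normalization of the projective curve, and $E$ the dual of the eigenvector line bundle on $\mathcal S$. For a meromorphic eigenvector $\psi:\mathcal S\dashrightarrow\mathbb C^n$, let $(\psi)$ be the divisor whose multiplicity at each point is the least order of a component of $\psi$. Then $E\simeq\mathcal O(-(\psi))$.

We call a finite point $P=(\lambda_0,z_0)$ of the curve *admissible* for $X$ if $\lambda_0\neq0$, the spectrum of $\mathcal L(\lambda_0)$ is simple, and the eigenvector $\psi_P$ with eigenvalue $z_0$ satisfies $\psi_P^T\psi_P\ne0$. Every component of the curve contains some $\infty_i$, and points near $\infty_i$ are admissible. Hence only finitely many points are excluded. For admissible $P$, set

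$$\Pi=\frac{\psi_P\psi_P^T}{\psi_P^T\psi_P},\qquad R=I-2\Pi,\qquad G_P(\lambda)=I-\frac{2\lambda_0}{\lambda+\lambda_0}\Pi . \tag{2.3}$$

Thus $R$ is the orthogonal reflection along $\psi_P$. Also $G_P(\infty)=I$ and $G_P(\lambda)^{-1}=G_P(-\lambda)$.

**Lemma 2.1.** *Let $X'=RXR$ and $\zeta_0=z_0/\lambda_0$.*

*a) We have $X'=X+2\lambda_0[Y,\Pi]$ and $\mathcal L'(\lambda)=G_P(\lambda)\mathcal L(\lambda)G_P(\lambda)^{-1}$. In particular $f_{X'}=f_X$.*

*b) As $(X,P)$ varies, with $X$ in a fixed orbit, the pullbacks $\omega,\omega'$ of (2.1) by $X,X'$ satisfy $\omega'=\omega+d\lambda_0\wedge d\zeta_0$.*

*c) If $\psi$ is a meromorphic eigenvector of $\mathcal L$, then $(G_P\psi)=(\psi)+P-\sigma P$.*

*Proof.* The eigenvector equation, its transpose and the skew symmetry of $X$ give

$$X\Pi=(z_0-\lambda_0Y)\Pi,\quad \Pi X=\Pi(\lambda_0Y-z_0),\quad \Pi X\Pi=0,\quad \Pi Y\Pi=\zeta_0\Pi. \tag{2.4}$$

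The formula for $X'$ follows, and so does

$$\mathcal L'(\lambda)\Pi-\Pi\mathcal L(\lambda)=(\lambda+\lambda_0)[Y,\Pi].$$

Together these say that $\mathcal L'G_P=G_P\mathcal L$, which proves a).

Replacing $\gamma$ by $R\gamma$ in (2.2) gives $\theta'=\theta-\frac12\operatorname{tr}(XR\,dR)$. We have $R\,dR=2(\Pi\,d\Pi-d\Pi\,\Pi)$ and $\operatorname{tr}(\Pi\,d\Pi)=0$. Hence (2.4) yields

$$\operatorname{tr}(XR\,dR)=-2\lambda_0\operatorname{tr}\big(Y(\Pi\,d\Pi+d\Pi\,\Pi)\big)=-2\lambda_0\,d\operatorname{tr}(Y\Pi)=-2\lambda_0\,d\zeta_0 .$$

So $\theta'=\theta+\lambda_0\,d\zeta_0$, which proves b).

For c), only the points over $\pm\lambda_0$ matter. At these $\lambda$ is a local coordinate, and we may take $\psi$ holomorphic and nonzero. The kernel of $G_P(\lambda_0)$ is spanned by $\psi_P$, so over $\lambda_0$ the vector $G_P\psi$ vanishes only at $P$. The zero is simple because $G_P^{-1}$ has a simple pole.

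Next, $\psi_P^T$ is a left eigenvector of $\mathcal L(-\lambda_0)$ with eigenvalue $-z_0$. Over $-\lambda_0$, therefore, $\Pi\psi$ is nonzero only at $\sigma P$, where $G_P\psi$ acquires a simple pole. There are no zeros over $-\lambda_0$, since $G_P^{-1}$ is regular there. ∎

We now iterate. Start from $X_0$, and let $X_\mu$ be obtained from $X_{\mu-1}$ by the reflection at $P_\mu=(\lambda_\mu,z_\mu)$. We call $(X_0;P_1,\dots,P_k)$ admissible if the $\lambda_\mu^2$ are distinct and each $P_\mu$ is admissible for $X_{\mu-1}$. Let $\psi_\mu$ be the eigenvector at $P_\mu$ of the *initial* matrix $\lambda_\mu Y+X_0$, and define $\Psi$ and $M$ as in (1.4).

**Lemma 2.2.** *For an admissible sequence, $M$ is invertible and $X_k=X_0+[Y,\Psi M^{-1}\Psi^T]$. In particular $X_k$ is a symmetric function of the points $P_\mu$.*

*Proof.* The first step gives $X_1=X_0+[Y,\psi_1\psi_1^T/M_{11}]$. The new eigenvectors are

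$$\tilde\psi_\mu=G_{P_1}(\lambda_\mu)\psi_\mu=\psi_\mu-\psi_1M_{1\mu}/M_{11},\qquad \mu\geq2.$$

Expanding the product gives

$$\tilde M_{\mu\nu}:=\frac{\tilde\psi_\mu^T\tilde\psi_\nu}{\lambda_\mu+\lambda_\nu}=M_{\mu\nu}-\frac{M_{\mu1}M_{1\nu}}{M_{11}} .$$

Thus $\tilde M$ is the Schur complement of $M_{11}$, and it is invertible by induction on $k$. Block elimination shows that $M$ is invertible and that

$$\Psi M^{-1}\Psi^T=\psi_1\psi_1^T/M_{11}+\tilde\Psi\tilde M^{-1}\tilde\Psi^T.$$

The formula follows by induction. ∎

To express this in terms of sections, put $D=\sum P_\mu$ and $G_D=G_{P_k}\cdots G_{P_1}$. Let $\psi_0$ be a meromorphic eigenvector for $X_0$. Then $\psi_D=G_D\psi_0$ is one for $X_k$, and

$$(\psi_D)=(\psi_0)+D-\sigma D. \tag{2.5}$$

This is the familiar action of Bäcklund transformations by translation (cf. **[KV]**).

A fixed vector $V_0$ with nonzero entries defines a section of the bundle $E$ of $X_0$. Call its divisor $D_0$. The dynamical vector

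$$V(\lambda)=G_D(-\lambda)V_0 \tag{2.6}$$

satisfies $V^T\psi_D=V_0^T\psi_0$. It therefore defines a meromorphic section of the bundle $E$ of $X_k$, with divisor

$$D_0+\sigma D-D. \tag{2.7}$$

In what follows $X_0$, and hence $D_0$, will depend only on the integrals. The moving poles of this section are then the points $P_\mu$, and its moving zeros are their images under $\sigma$.

## 3 Spectral Darboux Coordinates

By Lemma 2.1b), we need a Lagrangian family of matrices $X_0$ along which the spectral curve varies with $p$ parameters. We shall find it inside a Borel subalgebra.

We use the following fact (**[CG]**, Theorem 3.3.7 and Proposition 1.3.30). Let $\mathfrak b$ be a Borel subalgebra of a reductive Lie algebra, with nilradical $\mathfrak n$, and let $\mathcal O$ be the orbit of an element $x\in\mathfrak b$. Then $\mathcal O\cap(x+\mathfrak n)$ is Lagrangian. That is, its components have dimension $\frac12\dim\mathcal O$, and $\omega$ vanishes on each of its smooth subvarieties.

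Consider the cone

$$\mathcal Z=\{X\in\mathfrak{so}(n)\ |\ f_X=\det(z-\lambda Y)\}. \tag{3.1}$$

Setting $\lambda=0$ shows that its elements are nilpotent. The use of flags in the next proof is modelled on Ginzburg's treatment of the global nilpotent cone **[G]**.

**Lemma 3.1.** *For every nilpotent orbit $\mathcal N$, we have $\dim(\mathcal Z\cap\mathcal N)\le\frac12\dim\mathcal N$.*

*Proof.* Let $Z\subset\mathcal Z\cap\mathcal N$ be smooth, irreducible and locally closed. We show that $\omega|_Z=0$.

For $\lambda\neq0$, the map $X\mapsto\lambda Y+X$ sends $Z$ into the $GL(n)$ orbit of $\lambda Y$. Let $\omega_\lambda$ be the pullback of (2.1). It is holomorphic in $\lambda\ne0$, and

$$\omega_\lambda(\delta_1X,\delta_2X)=-\tfrac12\operatorname{tr}(\delta_1X\,\xi),\qquad\text{where } [\xi,\mathcal L(\lambda)]=\delta_2X .$$

Since $\mathcal L(\lambda)/\lambda$ tends to the regular semisimple matrix $Y$, we may take $\xi=O(1/\lambda)$. Thus $\omega_\lambda\to0$ as $\lambda\to\infty$.

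The eigenlines for $\lambda\alpha_1,\dots,\lambda\alpha_n$, taken in this order, define a rational map from $Z\times\mathbb C$ to the flag manifold. Such a map is regular in codimension one, hence at $(X,0)$ for general $X\in Z$. Near such a point we can write $\mathcal L=\gamma T\gamma^{-1}$, where $\gamma$ is holomorphic and $T$ is upper triangular with diagonal entries $\lambda\alpha_i$.

Fix $\lambda$ and write locally $T=uT_*u^{-1}$, with $T_*$ constant on $Z$. By (2.2), the pullback of (2.1) is

$$-\tfrac12\,d\operatorname{tr}(T\gamma^{-1}d\gamma)-\tfrac12\,d\operatorname{tr}(T\,du\,u^{-1}), \tag{3.2}$$

where $d$ is taken along $Z$. For $\lambda\ne0$ we may take $u$ upper unitriangular, and the second term vanishes. For $\lambda=0$ the second term is the pullback of (2.1) by $T$. In that case $T$ takes values in the intersection of a $GL(n)$ orbit with the strictly upper triangular matrices, so the term vanishes again.

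The first term is holomorphic in $\lambda$. Hence, at a general point of $Z$, the form $\omega_\lambda$ extends to an entire function of $\lambda$ whose value at $0$ is $\omega|_Z$. By Liouville's theorem it is zero. ∎

**Lemma 3.2.** *On a general Borel subalgebra $\mathfrak b\subset\mathfrak{so}(n)$, the map $X\mapsto f_X$ has finite fibres.*

*Proof.* Let $\mathcal N$ be a nonzero nilpotent orbit, of dimension $2d$. Its projectivization is a homogeneous space of dimension $2d-1$. The images in it of $\mathcal Z\cap\mathcal N$ and of $\mathfrak b\cap\mathcal N$ have dimension at most $d-1$.

By Kleiman's theorem **[Kl]**, general translates of two subvarieties of a homogeneous space are disjoint if their dimensions sum to less than that of the space. There are finitely many nilpotent orbits, so $\mathfrak b\cap\mathcal Z=\{0\}$ for general $\mathfrak b$.

The coefficients of $f_X-\det(z-\lambda Y)$ are homogeneous polynomials of positive degree in $X$. Their only common zero in $\mathfrak b$ is the origin, so they define a finite map on $\mathfrak b$. ∎

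Now let $\mathcal O$ be any orbit of $SO(n)$, of dimension $2p>0$. Put $\rho=\operatorname{diag}(-1,1,\dots,1)$ and $\mathcal O'=\rho^p\mathcal O\rho^p$, so that a product of $p$ reflections carries $\mathcal O'$ to $\mathcal O$. Take $\mathfrak b$ as in Lemma 3.2. Every orbit meets $\mathfrak b$, so we may choose $x\in\mathcal O'\cap\mathfrak b$ and a component $\Lambda$ of $\mathcal O'\cap(x+\mathfrak n)$. Then $\Lambda$ is Lagrangian, and $X_0\mapsto f_{X_0}$ has finite fibres on it. These two properties lead to the following theorem.

**Theorem 3.3.** *Let $\mathcal O$ be any coadjoint orbit of $\mathfrak{so}(n,\mathbb C)$, of dimension $2p>0$. There is a smooth irreducible variety $\widetilde{\mathcal O}$ of admissible sequences $(X_0;P_1,\dots,P_p)$, with $X_0\in\Lambda$, that has the following properties.*

*a) Formula (1.4) defines an étale map from $\widetilde{\mathcal O}$ onto a Zariski dense open subset of $\mathcal O$.*

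*b) The functions $\lambda_\mu$ and $\zeta_\mu=z_\mu/\lambda_\mu$ are Darboux coordinates, and they separate the integrals:*

$$\omega=\sum_{\mu=1}^p d\lambda_\mu\wedge d\zeta_\mu,\qquad f_X(\lambda_\mu,\lambda_\mu\zeta_\mu)=0 . \tag{3.3}$$

*Proof.* The admissible sequences with $X_0$ a smooth point of $\Lambda$ form a smooth variety of dimension $2p$. Its local coordinates are the $\lambda_\mu$ together with local coordinates $t_1,\dots,t_p$ on $\Lambda$. Lemmas 2.1 and 2.2 and the vanishing of $\omega|_\Lambda$ give (3.3) on this variety.

At a general point of $\Lambda$ the map $X_0\mapsto f_{X_0}$ is an immersion, so the polynomials $\partial f/\partial t_k$ are linearly independent. They have degree less than $n$ in $z$, while the curve has $n$ distinct points over a general $\lambda$. They are therefore still independent as functions on the curve, and we can choose points on it with

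$$\det\Big(\frac{\partial f}{\partial t_k}(P_\mu)\Big)\neq0 . \tag{3.4}$$

Moving $P_1,\dots,P_p$ slightly, one after another, makes the sequence admissible while preserving (3.4).

Let $\widetilde{\mathcal O}$ be a component of the nonempty open set defined by (3.4). A tangent vector annihilated by all $d\lambda_\mu,d\zeta_\mu$ satisfies $\sum_k\frac{\partial f}{\partial t_k}(P_\mu)\,dt_k=0$ for each $\mu$, and so is zero. Hence $(\lambda_\mu,\zeta_\mu)$ are local coordinates. By (3.3) the pullback of $\omega$ is then nondegenerate, so the map to $\mathcal O$ is étale. ∎

The flows can now be integrated by the Liouville method. Choose $p$ coefficients $H_1,\dots,H_p$ of $f$ that serve as local coordinates on $\Lambda$. The generating function $S=\sum_\mu\int^{\lambda_\mu}\zeta(\lambda,H)\,d\lambda$ gives $\omega=\sum dQ_k\wedge dH_k$, where

$$Q_k=\frac{\partial S}{\partial H_k}=-\sum_{\mu=1}^p\int^{P_\mu}\frac{\partial f/\partial H_k}{\partial f/\partial z}\,\frac{d\lambda}{\lambda}. \tag{3.5}$$

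The $Q_k$ evolve linearly under the flow of any function of the $H_k$, and in particular under (1.1).

## 4 Semisimple Orbits

When $\mathcal O$ is semisimple, the reference matrix can be chosen as a polynomial in the integrals. The construction is an analogue for (1.2) of the Hessenberg sections of Tarasov **[T]** and Kostant **[Ko]** for the Mischenko–Fomenko integrals.

Choose square roots and set

$$V_0=\big(a'(\alpha_1)^{-1/2},\dots,a'(\alpha_n)^{-1/2}\big)^T. \tag{4.1}$$

The residue theorem gives $V_0^TY^kV_0=0$ for $0\le k\le n-2$. The subspaces $\mathcal F_k=\operatorname{span}(V_0,\dots,Y^{k-1}V_0)$ therefore form a complete flag with $\mathcal F_k^\perp=\mathcal F_{n-k}$. Choose a basis $u_1,\dots,u_n$ adapted to this flag, with $u_i^Tu_k=\delta_{i+k,n+1}$. In this basis $Y$ is upper Hessenberg, with nonzero subdiagonal entries $b_1,\dots,b_{n-1}$.

List the eigenvalues of $\mathcal O$ as $c_1,\dots,c_n$, with equal ones adjacent and $c_{n+1-i}=-c_i$. Let $m_c$ be the multiplicity of the eigenvalue $c$, and put $\chi(z)=\prod_i(z-c_i)$. The matrix $X_c$ defined by $X_cu_i=c_iu_i$ is skew. Replacing $V_0$ by $\rho V_0$ if necessary, we may assume $X_c\in\mathcal O'$.

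Let $\mathfrak n_c\subset\mathfrak{gl}(n)$ consist of the matrices whose entries $X_{ik}$ in the basis $u_i$ vanish unless $i<k$ and $c_i\ne c_k$. Put

$$\Lambda=X_c+(\mathfrak n_c\cap\mathfrak{so}(n)). \tag{4.2}$$

This is the orbit of $X_c$ under the unipotent radical of a parabolic subgroup whose Levi factor is the centralizer of $X_c$. It is thus a Lagrangian affine subspace of $\mathcal O'$.

Let $\widehat B$ be the affine space of polynomials $f(\lambda,z)$ of degree $n$ such that

- the leading form of $f$ is $\det(z-\lambda Y)$;
- $f(0,z)=\chi(z)$;
- $f$ vanishes to order at least $m_c$ at each point $(0,c)$.

If $X$ is conjugate to $X_c$ in $GL(n)$, then $f_X\in\widehat B$, because $X-c$ has corank $m_c$. Let $B\subset\widehat B$ be the subspace on which $f(-\lambda,-z)=(-1)^nf(\lambda,z)$.

**Lemma 4.1.** *The map $X\mapsto f_X$ is an isomorphism from $\Lambda$ to $B$. Its inverse is found by solving, in succession, $n-1$ linear systems with constant matrices.*

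*Proof.* We first treat the map $X_c+\mathfrak n_c\to\widehat B$. Write $f=\sum\lambda^jf_j(z)$. For $f\in\widehat B$ and $1\le j<n$, the polynomial $f_j$ has degree at most $n-j$, has a prescribed coefficient of $z^{n-j}$, and is divisible by $\prod_c(z-c)^{\max(m_c-j,0)}$. It therefore ranges over an affine space of dimension

$$n-j-\sum_c\max(m_c-j,0)=\#\{i\ |\ c_i\ne c_{i+j}\}. \tag{4.3}$$

This is the number of free entries $X_{i,i+j}$.

The determinant of the Hessenberg matrix $z-\mathcal L(\lambda)$ is a sum over partitions of $\{1,\dots,n\}$ into intervals. An interval $[i,k]$ contributes the $(i,k)$ entry multiplied by $\lambda^{k-i}b_i\cdots b_{k-1}$. Consequently

$$f_j(z)=-\sum_i\frac{b_i\cdots b_{i+j-1}\,\chi(z)}{(z-c_i)\cdots(z-c_{i+j})}\,X_{i,i+j}+\dots, \tag{4.4}$$

where the omitted terms involve only the entries $X_{ik}$ with $k-i<j$.

The functions $r_i=1/((z-c_i)\cdots(z-c_{i+j}))$ with $c_i\neq c_{i+j}$ are linearly independent. Indeed, since equal eigenvalues are adjacent, such an $r_i$ has a pole at $c_{i+j}$ of higher order than any $r_{i'}$ with $i'<i$. By (4.3), equation (4.4) can therefore be solved uniquely for the $X_{i,i+j}$, for $j=1,\dots,n-1$ in turn. So $X_c+\mathfrak n_c\to\widehat B$ is an isomorphism.

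This isomorphism intertwines the involutions $X\mapsto-X^T$ and $f\mapsto(-1)^nf\circ\sigma$. Their fixed sets are $\Lambda$ and $B$. ∎

In particular $B$ is an affine space of dimension $p$. The conditions $f(P_\mu)=0$ are linear equations for $f\in B$, and their determinant is (3.4) up to a nonzero factor. Thus $p$ general points of the plane determine $f$, and $f$ determines $X_0$. If we use (4.2) in the proof of Theorem 3.3, then $\widetilde{\mathcal O}$ becomes an open subset of $(\mathbb C^2)^p$. Together with the symmetry in Lemma 2.2, this gives the following.

**Theorem 4.2.** *Let $\mathcal O$ be a semisimple orbit of dimension $2p>0$. Given general pairs $(\lambda_\mu,\zeta_\mu)$, $\mu=1,\dots,p$, let $f\in B$ be the unique polynomial vanishing at the points $P_\mu=(\lambda_\mu,\lambda_\mu\zeta_\mu)$. Let $X_0\in\Lambda$ be the unique matrix with $f_{X_0}=f$. Then (1.4) defines a dominant rational map*

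$$\Phi:\operatorname{Sym}^p(\mathbb C^2)\dashrightarrow\mathcal O, \tag{4.5}$$

*with $f_X=f$ and $\Phi^*\omega=\sum_\mu d\lambda_\mu\wedge d\zeta_\mu$.*

We remark that for $\lambda\ne0$, no eigenvector of the Hessenberg matrix $\lambda Y+X_0$ lies in $\mathcal F_{n-1}=V_0^\perp$. The same is true at the points $\infty_i$. With the choice (4.1), the divisor $D_0$ in (2.7) is therefore supported over $\lambda=0$. Away from this line, the dynamical section has only the poles $P_\mu$ and the zeros $\sigma P_\mu$.

In the examples we write $F=\lambda^{-n}f(\lambda,\lambda\zeta)$ and $w=\lambda^{-2}$.

(a) Take $n=3$ and $Xx=x\times\mathbf L$. Put $\ell^2=\mathbf L\cdot\mathbf L\neq0$ and $2H=\mathbf L\cdot Y\mathbf L$. The separation equation is

$$2H=\lambda^2a(\zeta)+\ell^2\zeta. \tag{4.6}$$

For the appropriate sign of $\ell$, the reference point is

$$\mathbf L_0=\ell\,YV_0+\frac{2H-\ell^2(\alpha_1+\alpha_2+\alpha_3)}{2\ell}\,V_0 . \tag{4.7}$$

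If $\psi$ is the eigenvector of $\lambda Y+X_0$ with eigenvalue $\lambda\zeta$, then

$$\mathbf L=2\,\frac{\psi\cdot\mathbf L_0}{\psi\cdot\psi}\,\psi-\mathbf L_0. \tag{4.8}$$

This parametrization is birational, by Theorem 5.1 below. The pair found in **[AHH2]** is unchanged when two components of $\mathbf L$ change sign, so it does not determine $\mathbf L$.

(b) Take an orbit with distinct eigenvalues, and write $\chi(z)=z^n+\sum_{k\geq1}\chi_kz^{n-2k}$. The vanishing conditions defining $\widehat B$ are automatic, and $B$ consists of all

$$F=a(\zeta)+\sum_{k=1}^{\lfloor n/2\rfloor}w^kh_k(\zeta),\qquad h_k=\chi_k\zeta^{n-2k}+\text{arbitrary lower terms}. \tag{4.9}$$

Thus $p=\lfloor(n-1)^2/4\rfloor$. For $n=5$ there are four pairs, each lying on the genus six curve

$$a(\zeta)+\frac{\chi_1\zeta^3+H_1\zeta^2+H_2\zeta+H_3}{\lambda^2}+\frac{\chi_2\zeta+H_4}{\lambda^4}=0. \tag{4.10}$$

(c) Take the rank two orbit with nonzero eigenvalues $\pm c$. The vanishing condition at the origin leaves

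$$F=a(\zeta)+w\,(-c^2\zeta^{n-2}+H_1\zeta^{n-3}+\dots+H_{n-2}). \tag{4.11}$$

This is the hyperelliptic curve of **[Mo]** and **[AHH2]**, and $p=n-2$.

## 5 The Number of Branches

From now on the eigenvalues of $\mathcal O$ are distinct, so that $B$ is given by (4.9). We write $\mathcal O_f$ for the level set $\{X\in\mathcal O\ |\ f_X=f\}$, and $C^{(d)}$ for the $d$th symmetric power of a curve $C$.

Every curve in $B$ meets the line $\lambda=0$ and the line at infinity transversally, so it is smooth along them. Elsewhere, $F+tw=0$ is singular only when $t$ is a critical value of $-F/w$. Hence the general member $\mathcal S$ is a smooth plane curve, of genus $g=(n-1)(n-2)/2$.

The fixed points of $\sigma$ on $\mathcal S$ are the $\infty_i$, together with the origin when $n$ is odd. Let $\pi:\mathcal S\to\mathcal S'=\mathcal S/\sigma$ be the quotient map. The Hurwitz formula gives

$$g'=\operatorname{genus}(\mathcal S')=\lfloor(n-2)^2/4\rfloor,\qquad g-g'=p. \tag{5.1}$$

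Consider the dual Prym variety and the Abel–Prym map

$$A=\operatorname{Jac}(\mathcal S)/\pi^*\operatorname{Jac}(\mathcal S'),\qquad \mathcal A:\mathcal S^{(p)}\to A. \tag{5.2}$$

The group $H^1(A,\mathbb Z)$ is the orthogonal complement $K$ of $\pi^*H^1(\mathcal S',\mathbb Z)$ in $H^1(\mathcal S,\mathbb Z)$. Equivalently, it is the lattice of $\sigma$-anti-invariant classes. Let $\beta$ be the intersection form on $K$.

Since $\pi$ is ramified, it is surjective on $H_1$, and so $\pi^*H^1(\mathcal S',\mathbb Z)$ is a primitive sublattice. The form on this sublattice is twice a unimodular form of rank $2g'$. In a unimodular lattice, a primitive nondegenerate sublattice and its orthogonal complement have the same discriminant up to sign. Therefore

$$|\operatorname{Pf}\beta|=2^{g'}. \tag{5.3}$$

Moreover, $\beta$ takes the value $1$. To see this, choose two simple arcs in $\mathcal S'$ which join branch points, contain no other branch points, and meet only in one common endpoint. Their preimages are anti-invariant cycles that cross exactly once.

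Any map $\phi:C\to A$ from a smooth projective curve defines an integral alternating form on $K$ by $\beta_\phi(x,y)=\int_C\phi^*x\wedge\phi^*y$. For the natural map $\mathcal S\to A$ this form is $\beta$.

Suppose that $\phi_1,\dots,\phi_p$ are such maps, with $\beta_{\phi_k}=m_k\beta$. Pull back the product of a basis of $K$, which generates $H^{2p}(A,\mathbb Z)$, by the sum map $C_1\times\dots\times C_p\to A$. The terms that survive integration assign two basis elements to each curve, and their sum is $p!\,m_1\cdots m_p\operatorname{Pf}\beta$. Hence

$$\deg(\phi_1+\dots+\phi_p)=p!\,|m_1\cdots m_p|\,2^{g'}. \tag{5.4}$$

In particular $\mathcal A$ has degree $2^{g'}$. This leads to the degree of $\Phi$. The relation between $\mathcal O_f$ and $A$ in the next theorem goes back to Haine **[H1], [H2]**.

**Theorem 5.1.** *If $\mathcal O$ has distinct eigenvalues, then $\Phi$ has degree $2^{\lfloor(n-2)^2/4\rfloor}$. For general $f$, the level set $\mathcal O_f$ is birational to $A$, in such a way that the restriction $\Phi_f:\mathcal S^{(p)}\dashrightarrow\mathcal O_f$ becomes $\mathcal A$.*

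*Proof.* Fix a general $f$, and hence $X_0$. Choose a meromorphic eigenvector $\psi_0$ that is finite and nonzero at each $\infty_i$. Let $D$ and $D'$ be admissible divisors of degree $p$. We show that the following are equivalent.

1. $\Phi_f(D)=\Phi_f(D')$.
2. There is a meromorphic function $u$ with $(u)=(D-D')-\sigma(D-D')$ and $u(\infty_i)=1$ for all $i$.
3. $\mathcal A(D)=\mathcal A(D')$.

If 1 holds, then $\psi_D=u\psi_{D'}$ for some function $u$. It has the properties in 2 by (2.5) and because $G_D(\infty)=G_{D'}(\infty)=I$.

Conversely, assume 2. Then $\psi_D$ and $u\psi_{D'}$ have the same divisor and the same values at infinity. The components of their difference are thus sections of $E(-1)$, where $E$ is the bundle of $\Phi_f(D)$. Since $\mathcal S$ is smooth, the homogenized transpose of $z-\mathcal L(\lambda)$ gives an exact sequence

$$0\to\mathcal O_{\mathbb P^2}(-1)^n\to\mathcal O_{\mathbb P^2}^n\to E\to0 .$$

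It follows that $H^0(E(-1))=0$, so $\psi_D=u\psi_{D'}$. The two Lax matrices then have the same eigenvalues and eigenvectors, and 1 holds.

If 3 holds, write $D-D'=\pi^*N+(y)$, where the divisor $N$ avoids the branch points. Then $u=y/\sigma^*y$ satisfies 2.

Finally, assume 2. The function $u\,\sigma^*u$ is constant and equals $1$ at infinity. So $y=1+u$ satisfies $u=y/\sigma^*y$ and $y(\infty_i)=2$. The divisor $D-D'-(y)$ is then $\sigma$-invariant, has degree zero, and avoids the $\infty_i$. If the origin lies on $\mathcal S$, its multiplicity in this divisor is even, because all the other points occur in pairs. Hence the divisor is a pullback from $\mathcal S'$, which gives 3.

The image of $\Phi$ contains a dense open subset of $\mathcal O$. For general $f$, the complement of this subset meets $\mathcal O_f$ in dimension less than $p$, whereas every component of $\mathcal O_f$ has dimension at least $p$. So $\Phi_f$ is dominant. It has the same fibres as $\mathcal A$ on a dense open set, which identifies $\mathcal O_f$ birationally with $A$.

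The space of pairs $(f,D)$ is birational to $\operatorname{Sym}^p(\mathbb C^2)$. Therefore $\deg\Phi=\deg\mathcal A=2^{g'}$. ∎

For $n=3,4,5,6,7$ the degrees are $1,2,4,16,64$. To show that they cannot be lowered, we must control all curves in $A$. We do this with a monodromy argument of Lefschetz type (cf. **[D3]**, §5). As usual, *very general* means outside a countable union of proper analytic subsets.

**Lemma 5.2.** *For very general $f\in B$ and any map $\phi:C\to A$, the form $\beta_\phi$ is an integer multiple of $\beta$.*

*Proof.* Since $\beta$ takes the value $1$, it is enough to show that $\beta_\phi$ is a rational multiple of $\beta$. For $n=3$ this is clear, since $K$ has rank two. So let $n\geq4$. Let $\Delta\subset B$ be the locus of singular curves, and let $\Gamma$ be the monodromy group of the family over $B\setminus\Delta$, acting on $K_{\mathbb Q}=K\otimes\mathbb Q$.

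*Step 1: $\Gamma$ has no nonzero invariant vectors.* The total space of the family is rational, because $F=0$ can be solved for the constant term of $h_1$. A smooth compactification of it therefore has $H^1=0$. By the global invariant cycle theorem (**[D1]**, Théorème 4.1.1), every invariant class in $H^1(\mathcal S,\mathbb Q)$ is the restriction of a class on such a compactification. Hence it vanishes.

*Step 2: the discriminant.* Over $\lambda\ne0$, the map $\pi$ is the restriction of an unramified double cover of $U=\{(\zeta,w)\ |\ w\ne0\}$. We claim that $\Delta$ is irreducible, and that for general $F$ the function $F/w$ on $U$ has nondegenerate critical points with distinct critical values.

If $n\ge5$, then (4.9) allows us to add any affine function of $(\zeta,w)$ to $F/w$. Being singular at a given point of $U$ is then three independent affine conditions on $F$. So $\Delta$ is the image of an affine bundle over $U$, and is irreducible. Nondegeneracy for general $F$ follows from Sard's theorem. When a small linear function is added, each critical value changes, to first order, by the value of that function at the critical point. The critical values can therefore be separated.

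If $n=4$, then $F/w=a(\zeta)/w+h_1(\zeta)+\chi_2w$, with $\chi_2\neq0$. The $w$-derivative vanishes along the irreducible curve $\chi_2w^2=a(\zeta)$ in $U$. Each point of this curve is a singular point of exactly one $F\in B$, so $\Delta$ is irreducible. Along the curve the second $w$-derivative is nonzero, $\zeta$ is a local coordinate, and $F/w=h_1(\zeta)+2\chi_2w$. Adding a general multiple of $\zeta$ makes the critical points nondegenerate, and separates the values at critical points with different $\zeta$. The values at $(\zeta,w)$ and $(\zeta,-w)$ differ by $4\chi_2w\ne0$. This proves the claim.

*Step 3: generators of $\Gamma$.* By Step 1, $B\setminus\Delta$ is not simply connected, so $\Delta$ is a hypersurface. Each line $F+tw$ meets $\Delta$ in a finite set. A general such line therefore meets it transversally at general points. By Step 2, the corresponding curves have just two nodes, exchanged by $\sigma$, and the degeneration is of Lefschetz type.

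Let $\delta$ and $\sigma\delta$ be the two vanishing cycles, and put $\varepsilon=\delta-\sigma\delta$. We identify homology with cohomology by Poincaré duality. On $K_{\mathbb Q}$, the Picard–Lefschetz formula gives the local monodromy

$$T_\varepsilon(x)=x\pm\tfrac12\beta(x,\varepsilon)\,\varepsilon . \tag{5.5}$$

Since $\Delta$ is an irreducible hypersurface in an affine space, the conjugates of one meridian generate $\pi_1(B\setminus\Delta)$. Thus $\Gamma$ is generated by the $T_\eta$ with $\eta$ in the orbit $\Sigma=\Gamma\varepsilon$. A vector orthogonal to $\Sigma$ is invariant, so $\Sigma$ spans $K_{\mathbb Q}$ by Step 1.

Join $\eta,\eta'\in\Sigma$ by an edge when $\beta(\eta,\eta')\ne0$. Each $T_\eta$ preserves every component of this graph, because it fixes the vectors orthogonal to $\eta$ and permutes the neighbours of $\eta$. Since $\Gamma$ is transitive on $\Sigma$, the graph is connected.

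*Step 4: conclusion.* The form $\beta_\phi$ is a Hodge class. At a very general point of a polarized integral variation of Hodge structure, every Hodge class is fixed by a subgroup of finite index in the monodromy group (**[D2]**, Proposition 7.5).

Write $\beta_\phi(x,y)=\beta(\kappa x,y)$. Then $\kappa$ commutes with a positive power of each $T_\eta$, and hence with the map $x\mapsto\beta(x,\eta)\eta$. It follows that every $\eta\in\Sigma$ is an eigenvector of $\kappa$, and that adjacent vertices have the same eigenvalue. By Step 3, $\kappa$ is a scalar. ∎

Now consider any algebraic separation of variables in which $X$ is a rational function of the separated pairs, possibly symmetric in the pairs that lie on the same curve. Fixing the integrals gives a dominant rational map from a product of symmetric powers of curves to $\mathcal O_f$. The curves need not be related to $\mathcal S$. The following bound applies to all such maps.

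**Theorem 5.3.** *Let $\mathcal O$ have distinct eigenvalues, and let $f\in B$ be very general. Let $C_1,\dots,C_r$ be smooth connected projective curves, and let $d_1,\dots,d_r$ be positive integers with sum $p$.*

*a) Every dominant rational map $C_1^{(d_1)}\times\dots\times C_r^{(d_r)}\dashrightarrow\mathcal O_f$ has degree*

$$\frac{p!}{d_1!\cdots d_r!}\;m_1^{d_1}\cdots m_r^{d_r}\;2^{\lfloor(n-2)^2/4\rfloor} \tag{5.6}$$

*for some positive integers $m_i$.*

*b) The least possible degree is $2^{\lfloor(n-2)^2/4\rfloor}$. It requires $r=1$, and it is attained by the coordinates of Theorem 4.2. In particular, a birational separation exists if and only if $n=3$.*

*Proof.* By Theorem 5.1 we may replace $\mathcal O_f$ by $A$. A rational map from a smooth variety to an abelian variety is regular. A morphism from a product of curves to $A$ is a sum of morphisms from the factors. By symmetry, the $d_i$ copies of $C_i$ contribute the same map $\phi_i$, up to translation.

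Lemma 5.2 gives $\beta_{\phi_i}=\pm m_i\beta$ with integers $m_i\geq0$. Dividing (5.4) by $d_1!\cdots d_r!$ yields (5.6), and dominance forces $m_i\neq0$. This proves a). Part b) follows from a) and Theorem 5.1. ∎

Finally, we note the scope of these results. Theorem 3.3 holds on every orbit and Theorem 4.2 on every semisimple orbit, but the degree and its minimality have been established only for distinct eigenvalues. Theorem 5.3 concerns variables that determine $X$ rationally. It makes no assertion about separations in which, as with the classical elliptic coordinates, further roots must be extracted to recover the point of phase space.
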